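\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\tex}{\tau_{\mathrm{ex}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\shrink}{shrink}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{Sign Consistency of Inverse Scale Space via a Dual Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Osher, Ruan, Xiong, Yao and Yin proved that the Bregman inverse scale space (ISS) flow, stopped early, recovers the signs of a sparse signal and returns the unbiased oracle estimator. Their proof controls a Bregman distance through a generalized Bihari inequality. We give a short, elementary proof that follows the distance from the subgradient to the correct sign vector, in the norm of the inverse Gram matrix. This distance starts at no more than $\sqrt s$ for an $s$-sparse signal, however large its entries are. It decreases at least exponentially and at least linearly, so it vanishes after a time of order $\log s$. The resulting theorem has a weaker signal condition and a smaller failure probability than the original. The same distance treats Linearized Bregman ISS and the Linearized Bregman iteration together, and gives the $l_2$-error bound at the prescribed stopping time with no condition number.
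\end{abstract}

\section{Introduction}

Consider the linear model
\begin{equation}
y=X\beta^*+\epsilon,\qquad \epsilon\sim\mathcal N(0,\sigma^2I_n),
\end{equation}
with a fixed design $X\in\R^{n\times p}$ and a signal $\beta^*$ whose support $S$ has $s$ elements. The complement of $S$ is denoted by $T$, and $p$ may exceed $n$.

We are concerned with three dynamics that produce paths of sparse estimators. The first is \emph{Bregman ISS} \cite{BGOX06,BMBO13},
\begin{equation}\label{eq:iss}
\dot\rho_t=\frac1nX^T(y-X\beta_t),\qquad \rho_t\in\partial\|\beta_t\|_1 .
\end{equation}
The second, \emph{Linearized Bregman ISS}, has a parameter $\kappa>0$:
\begin{equation}\label{eq:lbiss}
\dot z_t=\frac1nX^T(y-X\beta_t),\qquad z_t=\rho_t+\frac{\beta_t}{\kappa},\qquad \rho_t\in\partial\|\beta_t\|_1 .
\end{equation}
Here $\beta_t=\kappa\shrink(z_t)$, where $\shrink(x)=\sign(x)\max\{|x|-1,0\}$ acts on each coordinate. The third is the \emph{Linearized Bregman iteration} \cite{YOGD08}, with step sizes $\alpha_k>0$:
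\begin{equation}\label{eq:lbi}
z_{k+1}=z_k+\frac{\alpha_k}{n}X^T(y-X\beta_k),\qquad \beta_k=\kappa\shrink(z_k).
\end{equation}
All variables start at zero. We regard \eqref{eq:iss} as the case $\kappa=\infty$, $z=\rho$ of \eqref{eq:lbiss}.

\subsection{Motivations and contributions}

The main theorem of Osher, Ruan, Xiong, Yao and Yin \cite[Theorem 3.3]{ORXYY} concerns the path \eqref{eq:iss} under conditions close to those used for LASSO. It says that no variable outside $S$ is selected up to an explicit time $\bar\tau$. If the signal is strong enough, then $\beta_{\bar\tau}$ also has the signs of $\beta^*$, and so equals the least-squares fit on $S$. Theorems 4.1 and 4.2 of that paper extend the result to \eqref{eq:lbiss} and \eqref{eq:lbi}.

Excluding false positives takes a standard computation. The difficulty is to show that all the true variables are in place by time $\bar\tau$, since variables can enter, leave and change sign. In \cite{ORXYY} this is done with a potential built on the Bregman distance. Its initial value grows with the size of the signal, so a linear Gr\"onwall inequality would bring the ratio of the largest to the smallest coefficient into the answer. The potential is therefore compared with a discontinuous function made of three pieces. That function is inverted, and the resulting inequality is integrated over three ranges. The iteration requires a separate summation over the three ranges, and \eqref{eq:iss} is reached by letting $\kappa\to\infty$.

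We measure instead how far $\rho_S$ is from the sign vector it has to reach. Both vectors lie in the cube $[-1,1]^s$, so large coefficients never enter the estimate. This has two consequences.
\begin{enumerate}
\item The difficult step for \eqref{eq:iss} becomes a few lines (Lemma \ref{lem:arrival}). It uses the derivative of one quadratic form and two comparisons between the $l_1$ and $l_2$ norms. No Bregman distance, comparison function, generalized inverse or limit in $\kappa$ is needed.
\item Sign consistency for \eqref{eq:lbiss} and \eqref{eq:lbi} follows from one linear Gr\"onwall inequality, the same in continuous and discrete time. The additive terms in $1/\kappa$ and in the step size disappear from the signal condition.
\end{enumerate}
No lemma of \cite{ORXYY} is assumed. Section \ref{sec:related} says which ingredients come from earlier work.

\subsection{Notation and conventions}

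Write $X^*=X^T/n$ and $a\vee b=\max(a,b)$. The columns of $X$ are $X_j$, and $X_S,X_T$ are the column submatrices. For a matrix, $\|\cdot\|$ is the spectral norm and $\|\cdot\|_\infty$ is the largest absolute row sum. Let $\beta^*_{\min}$ and $\beta^*_{\max}$ be the extreme values of $|\beta_i^*|$ on $S$, and put
\[
H=X_S^*X_S,\qquad M=\max_{j\in T}\frac{\|X_j\|_2}{\sqrt n},\qquad
\lambda=2\sigma\sqrt{\frac{\log p}{n}},\qquad \delta_N=\frac{1}{N\sqrt{2\pi\log N}} .
\]
We assume $1\le s<p$, $n\ge2$ and $\sigma,M>0$. The \emph{oracle estimator} $\tilde\beta^*$ vanishes on $T$ and equals $b=H^{-1}X_S^*y$ on $S$.

In a solution of \eqref{eq:iss} or \eqref{eq:lbiss}, $\beta_t$ is right continuous, $z_t$ is the integral of the right-hand side, and a dot denotes the right derivative. For existence see \cite{BMBO13} and \cite[Section 2]{ORXYY}. Our results hold for every solution. Numbered statements of \cite{ORXYY} refer to its arXiv version.

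\subsection{Outline}

Section \ref{sec:iss} states the main theorem and Section \ref{sec:general} its extensions. Section \ref{sec:analysis} contains the entire proof of the main theorem. Related work and conclusions follow in Sections \ref{sec:related} and \ref{sec:conclusion}. The Appendix proves the extensions and gives two examples.

\section{Consistency of Bregman ISS}\label{sec:iss}

\subsection{Assumptions}

The assumptions and the stopping time are those of \cite{ORXYY}.
\begin{itemize}
\item[(A1)] \textbf{Restricted Strong Convexity}: $H\ge\gamma I$ for some $\gamma\in(0,1]$.
\item[(A2)] \textbf{Irrepresentable Condition}: the matrix $A=X_T^*X_SH^{-1}$ satisfies $\|A\|_\infty\le1-\eta$ for some $\eta\in(0,1)$.
\end{itemize}
The path is stopped at
\begin{equation}
\bar\tau=\frac{\eta}{\lambda M}=\frac{\eta}{2\sigma M}\sqrt{\frac{n}{\log p}} .
\end{equation}

\subsection{Sign consistency and the oracle estimator}

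\begin{thm}[Sign Consistency of Bregman ISS]\label{thm:main}
Under (A1) and (A2), with probability at least $1-\delta_p$, the path \eqref{eq:iss} has both of the following properties.
\begin{itemize}
\item[A.] \textbf{(No-false-positive)} $\supp(\beta_t)\subseteq S$ for all $t\le\bar\tau$.
\item[B.] \textbf{(Sign-consistency)} If
\begin{equation}\label{eq:signal}
\beta^*_{\min}\ge\left(\frac{4\sigma}{\sqrt\gamma}\vee\frac{4\sigma(1+\log s)M}{\gamma\eta}\right)\sqrt{\frac{\log p}{n}},
\end{equation}
then $\beta_{\bar\tau}=\tilde\beta^*$ and $\sign(\beta_{\bar\tau})=\sign(\beta^*)$.
\end{itemize}
\end{thm}

\begin{rem}
This contains \cite[Theorem 3.3]{ORXYY}, which has $8(2+\log s)$ in place of $4(1+\log s)$ and failure probability $2/(p\sqrt{\pi\log p})$ in place of $\delta_p$.
\end{rem}

\section{Extensions to Linearized Bregman ISS and Its Discretization}\label{sec:general}

Let
\begin{equation}\label{eq:B}
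B=\beta^*_{\max}+\frac{\lambda}{\sqrt\gamma}+\frac{\|X\beta^*\|_2+2\sigma\sqrt{s\log n}}{\sqrt{n\gamma}},
\qquad
\bar\tau_\kappa=\frac{\eta-B/\kappa}{\lambda M},
\end{equation}
so that $\bar\tau_\infty=\bar\tau$. We take $B<\kappa\eta$, since equality gives the stopping time $0$.

For the two flows set $\tilde\gamma=\gamma$. For the iteration, suppose that $\alpha_k\le\alpha$ with $\kappa\alpha\|H\|<2$, and set
\[
\tilde\gamma=\gamma\,(1-\kappa\alpha\|H\|/2).
\]
The iteration is run until $t_k=\alpha_0+\dots+\alpha_{k-1}$ exceeds $\bar\tau_\kappa$, and $\beta_t$ means the $k$th iterate when $t_k\le t<t_{k+1}$.

\begin{thm}[Consistency of the Three Dynamics]\label{thm:general}
Assume (A1), (A2) and $B<\kappa\eta\le\infty$. With probability at least $1-\delta_p-\delta_n$, or at least $1-\delta_p$ when $\kappa=\infty$, the path \eqref{eq:iss}, \eqref{eq:lbiss} or \eqref{eq:lbi} has all of the following properties.
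\begin{itemize}
\item[A.] \textbf{(No-false-positive)} $\supp(\beta_t)\subseteq S$ for all $t\le\bar\tau_\kappa$.
\item[B.] \textbf{(Mean path)} For the two flows, $\bar\tau_\kappa^{-1}\int_0^{\bar\tau_\kappa}\beta_t\,dt$ has the signs of $\beta^*$ if
\[
\beta^*_{\min}>\frac{\lambda}{\sqrt\gamma}+\frac{(1+B/\kappa)\|H^{-1}\|_\infty}{\bar\tau_\kappa}.
\]
\item[C.] \textbf{(Sign-consistency)} $\sign(\beta_{\bar\tau_\kappa})=\sign(\beta^*)$ if
\begin{equation}\label{eq:signal2}
\beta^*_{\min}\ge\frac{2\lambda}{\sqrt\gamma}\vee\frac{8+4\log s}{\tilde\gamma\,\bar\tau_\kappa}.
\end{equation}
\item[D.] \textbf{($l_2$-bound)} For every $0<t\le\bar\tau_\kappa$,
\[
\|\beta_t-\beta^*\|_2\le\sqrt s\left(\frac{1+B/(2\kappa)}{\tilde\gamma\,t}+\frac{\lambda}{\sqrt\gamma}\right).
\]
\end{itemize}
\end{thm}

\begin{rem}[Comparison with \cite{ORXYY}]
Theorem \ref{thm:general} contains Theorems 4.1 and 4.2 of \cite{ORXYY}, read with the corrections in Remark \ref{rem:misprints}. The hypothesis of part B is weaker than the one there, and \eqref{eq:signal2} omits positive terms required there.

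Their $l_2$ statement is that some point of the path up to time $\bar\tau_\kappa$ has error at most $(C+2\sigma/\sqrt\gamma)\sqrt{s\log p/n}$. Its hypothesis implies
\[
\frac{4}{C\tilde\gamma}\sqrt{\frac n{\log p}}+\frac{1+\log Q}{2\kappa\tilde\gamma}\le\bar\tau_\kappa,
\qquad
Q=\frac{n\|\beta^*\|_2^2+4\sigma^2s\log p/\gamma}{C^2s\log p}.
\]
If $Q\le1$, the point $\beta_0=0$ already has this accuracy. If $Q>1$, the first summand is at most $\bar\tau_\kappa$, and part D gives the bound at $t=\bar\tau_\kappa$.

For $\kappa=\infty$, parts A and B give \cite[Theorem 3.2]{ORXYY}, and part D gives
\[
\|\beta_t-\beta^*\|_2\le\frac{2\sigma}{\eta\gamma}\bigl(4M+\eta\sqrt\gamma\bigr)\sqrt{\frac{s\log p}{n}}
\qquad\text{for all }t\in[\bar\tau/4,\bar\tau].
\]
This is their Theorem 3.4, and also their Corollary 3.1 without the condition number of $H$.
\end{rem}

\begin{rem}[Misprints in the original extensions]\label{rem:misprints}
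The constant $B$ in \eqref{eq:B} is the one defined in the proof of \cite[Theorem 4.1]{ORXYY}. The statements of Theorems 4.1 and 4.2 there print $n\sqrt\gamma$ for $\sqrt{n\gamma}$, and the second also omits a factor $\sigma$. With the denominator $n\sqrt\gamma$, part A is false; see Section \ref{sec:examples}.

The sign-consistency condition printed in Theorem 4.1 also omits a factor $1/\gamma$ that appears in its proof and in Theorem 4.2. This factor is needed, since for $s=1$ and $H=\gamma$ the true variable enters at time $1/(\gamma|b|)$. None of this affects Theorem 3.3 of \cite{ORXYY}.
\end{rem}

\section{Analysis of the Dual Path}\label{sec:analysis}

\subsection{Potential function and arrival time}

Let $P$ be the orthogonal projection onto the range of $X_S$, and put
\[
u=\beta_S-b,\qquad \xi=X_T^*(I-P)\epsilon .
\]
Whenever $\beta_T=0$, we have $y-X\beta=(I-P)\epsilon-X_Su$, and therefore
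\begin{equation}\label{eq:split}
X_S^*(y-X\beta)=-Hu,\qquad X_T^*(y-X\beta)=\xi-AHu .
\end{equation}
Thus $\dot\rho_S=-Hu$ until a false variable is selected. We measure $\rho_S-\sign(b)$ in the norm of $H^{-1}$, because $H$ then cancels from the derivative. The next lemma concerns paths in $\R^s$, and the subscript $S$ is dropped.

\begin{lem}[Arrival Time]\label{lem:arrival}
Let $H\ge\gamma I$ and $|b_i|\ge m>0$ for all $i$. Suppose that on $[0,\tau)$
\[
\dot\rho=-H(\beta-b),\qquad\rho\in\partial\|\beta\|_1,\qquad\rho_0=0 .
\]
Then $\beta_t=b$ whenever $(1+\log s)/(\gamma m)\le t<\tau$.
\end{lem}

\begin{proof}
Set
\[
u=\beta-b,\qquad w=\rho-\sign(b),\qquad r=\sqrt{\gamma\,w^TH^{-1}w}.
\]
Then $r\le\|w\|_2$, and in particular $r_0\le\sqrt s$.

Suppose $b_i>0$ and $w_i\ne0$. Then $\rho_i<1$, which forces $\beta_i\le0$, so $w_i<0$ and $u_i\le-m$. The case $b_i<0$ is symmetric. Hence $u_iw_i\ge m|w_i|$ for every $i$, and
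\[
\frac{d}{dt}\,\frac{r^2}{2}=-\gamma\ip uw\le-\gamma m\|w\|_1 .
\]
Now $\|w\|_1\ge\|w\|_2\ge r$. Since $|w_i|\le2$, also $\|w\|_1\ge\|w\|_2^2/2\ge r^2/2$. So $r$ is nonincreasing, and while it is positive,
\begin{equation}\label{eq:two}
\dot r\le-\frac{\gamma m}{2}\,r\qquad\text{and}\qquad\dot r\le-\gamma m .
\end{equation}
By the first inequality, $r\le1$ at time $\log s/(\gamma m)$. By the second, $r=0$ at most $1/(\gamma m)$ later. From then on $w=0$, so $Hu=-\dot w=0$.
\end{proof}

\begin{rem}
The term $\log s$ cannot be removed from the lemma, even when the spectrum of $H$ lies in $[1/3,3]$. Section \ref{sec:examples} gives an example.
\end{rem}

\subsection{No-false-positive and sign-consistency}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The entries of $b-\beta_S^*=H^{-1}X_S^*\epsilon$ and of $\xi$ are centered Gaussians, with variances at most $\sigma^2/(n\gamma)$ and $\sigma^2M^2/n$ respectively. A standard Gaussian has absolute value at least $x$ with probability at most $\sqrt{2/\pi}\,x^{-1}e^{-x^2/2}$, which equals $\delta_p/p$ at $x=2\sqrt{\log p}$. There are $p$ entries in all, so with probability at least $1-\delta_p$,
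\begin{equation}\label{eq:event}
\|b-\beta_S^*\|_\infty<\lambda/\sqrt\gamma,\qquad\|\xi\|_\infty<\lambda M .
\end{equation}
We work on this event.

\emph{Part A.} Let $\tex\in(0,\infty]$ be the first time at which $\|\rho_T\|_\infty=1$. Before that time $\beta_T=0$, so integrating \eqref{eq:split} gives $\rho_T=A\rho_S+t\xi$. If $\tex$ is finite, this identity extends to $\tex$ by continuity, and (A2) yields
\[
1\le(1-\eta)+\tex\|\xi\|_\infty<1-\eta+\tex\lambda M .
\]
In either case $\tex>\bar\tau$.

\emph{Part B.} Put $m=\beta^*_{\min}/2$. Condition \eqref{eq:signal} says exactly that $m\ge\lambda/\sqrt\gamma$ and $\bar\tau\ge(1+\log s)/(\gamma m)$. By the first inequality and \eqref{eq:event}, $\sign(b)=\sign(\beta_S^*)$ and $|b_i|\ge m$ for all $i$. By the second, Lemma \ref{lem:arrival} on $[0,\tex)$ gives $\beta_{\bar\tau}=\tilde\beta^*$.
\end{proof}

\section{Related work}\label{sec:related}

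\subsection{Path consistency}

The results reproved here are due to \cite{ORXYY}. Our treatment of false positives is theirs, and it follows the elimination used for LASSO in \cite{ZY06,Wai09}. In the Appendix we also follow \cite{ORXYY} in bounding $\|\beta_t\|_\infty$ through the monotonicity of the residual. Their potential is used only for the $l_2$-bound. The parts of their argument that we replace are Lemmas 5.1, 5.2, A.3 and A.4.

The approach of \cite{ORXYY} was carried over to structural sparsity in \cite{HSXY20} and to general losses in \cite{HY18}; we do not treat those settings. Gao, Molinari, Villa and Liang \cite{GMVL25} prove model consistency of dual gradient descent for partly smooth, strongly convex regularizers when the noise is sufficiently small. Decl\`eves, Boursier and Flammarion \cite{DBF26} study \eqref{eq:iss}, with a possibly nonzero initial subgradient, as a limit of training in diagonal linear networks. They follow the coordinates individually and assume a Gaussian design, coefficients of comparable size and, for the zero start, $n\gtrsim s^2+s\log p$. Neither of these two results covers Theorem \ref{thm:main}.

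\subsection{Dual distances and finite extinction}

Yin \cite{Yin10} identified the Linearized Bregman iteration with gradient descent on a dual problem. Up to scale, $r$ is the distance to the dual solution set of the problem restricted to $S$. Estimates in the dual variable are a standard route to error bounds in Bregman distance \cite{BRH07,AMRV23}. Lai and Yin \cite{LY13} proved global linear convergence from a restricted strong convexity of the dual objective. The first inequality in \eqref{eq:two}, and the bound $u_iw_i\ge mw_i^2/3$ in the Appendix, are versions of their estimate.

The second inequality in \eqref{eq:two} is the usual argument for finite extinction of a gradient flow; see Bungert and Burger \cite{BB20} and the references there. Taken alone, the first inequality never gives $r=0$, and the second gives a time of order $\sqrt s$. The observation of this paper is that both hold for the same quantity, and together give the order $\log s$. The time-shift argument in Lemma \ref{lem:dissipation} and the $1/t$ estimate behind Theorem \ref{thm:general}D are classical for convex gradient flows \cite{Bre73}; we include their proofs.

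\section{Conclusion and Future Directions}\label{sec:conclusion}

Sign consistency of Bregman ISS reduces to the time a point in a cube needs to reach a vertex, and one quadratic form bounds that time sharply up to a constant. The same form handles the damped flow and its discretization. The cancellation of $H$ uses the fact that the loss is quadratic. It would be interesting to find an equally short argument for the losses of \cite{HY18}, whose Hessians vary along the path.

\appendix

\section{Proofs and examples}

\subsection{Proof of Theorem \ref{thm:general}}

We treat the three dynamics together, with the following conventions.
\begin{itemize}
\item For a flow, a \emph{time} is any $t\ge0$, $\D$ is the right derivative, $h=0$, and $t^+=t$.
\item For the iteration, a \emph{time} is a grid point $t_k$, $\D g=(g_{k+1}-g_k)/\alpha_k$, $h=\alpha_k$, and $t^+$ is the first grid point greater than $t$. We write $\rho_k=z_k-\beta_k/\kappa\in\partial\|\beta_k\|_1$.
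\end{itemize}
Keep $u=\beta_S-b$, and define
\[
z^\circ=\sign(b)+b/\kappa,\qquad w=z_S-z^\circ,\qquad r=\sqrt{\gamma\,w^TH^{-1}w},\qquad q=u^THu .
\]
Let $\tex\in(0,\infty]$ be the first time at which $\|z_T\|_\infty\ge1$. At earlier times $\beta_T=0$, so $\D w=-Hu$ by \eqref{eq:split}. Since $\partial\|\cdot\|_1$ is monotone, any two pairs $(z,\beta)$ and $(z',\beta')$ related as in \eqref{eq:lbiss} satisfy
\begin{equation}\label{eq:mono}
\ip{\beta-\beta'}{z-z'}\ge\|\beta-\beta'\|_2^2/\kappa .
\end{equation}
This holds in each coordinate separately, and $(z^\circ,b)$ is such a pair.

\begin{lem}\label{lem:dissipation}
At times before $\tex$, we have $\D(r^2)\le-2\tilde\gamma\ip uw$, and $q$ is nonincreasing. If $\kappa$ and $\tex$ are finite, $q$ is nonincreasing up to and including $\tex$.
\end{lem}

\begin{proof}
Expanding the square gives $\D(r^2)=-2\gamma\ip uw+\gamma hq$. For a flow this is the first claim. For the iteration, use $q\le\|H\|\|u\|_2^2\le\kappa\|H\|\ip uw$, which follows from \eqref{eq:mono}.

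For a flow, let $\varepsilon>0$ and $d_t=w_{t+\varepsilon}-w_t$. While $t+\varepsilon<\tex$, the derivative of $d_t^TH^{-1}d_t$ is $-2\ip{u_{t+\varepsilon}-u_t}{d_t}$, which is nonpositive by \eqref{eq:mono}. Dividing by $\varepsilon^2$ and letting $\varepsilon\downarrow0$ shows that $\dot w^TH^{-1}\dot w=q$ is nonincreasing. For finite $\kappa$, $q$ is continuous, so the endpoint is included.

For the iteration, let $d=u_{k+1}-u_k$ with $t_k<\tex$. By \eqref{eq:mono},
\[
q_{k+1}-q_k=d^THd-\frac{2}{\alpha_k}\ip{d}{w_{k+1}-w_k}
\le\Bigl(\|H\|-\frac{2}{\kappa\alpha_k}\Bigr)\|d\|_2^2\le0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We work on the event \eqref{eq:event}. For finite $\kappa$ we also require $\|P\epsilon\|_2\le2\sigma\sqrt{s\log n}$. This fails with probability at most $\delta_n$, by the same Gaussian tail bound applied to the $s\le n$ coordinates of $P\epsilon$ in an orthonormal basis of the range of $X_S$.

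Let $\kappa<\infty$. We have $q_0=\|X_Sb\|_2^2/n$ and $X_Sb=X\beta^*+P\epsilon$. So at all times up to and including $\tex$, Lemma \ref{lem:dissipation} gives
\[
\|b\|_\infty+\|u\|_2\le\|b\|_\infty+\sqrt{q_0/\gamma}\le B .
\]
Hence $\|\beta_S\|_\infty\le B$, and taking $u=u_0=-b$ shows that $2\|b\|_\infty\le B$. It follows that
\begin{equation}\label{eq:apriori}
\|z_S\|_\infty\le1+\frac B\kappa,\qquad
r_0\le\|z^\circ\|_2\le\Bigl(1+\frac{B}{2\kappa}\Bigr)\sqrt s\le\frac32\sqrt s .
\end{equation}
For $\kappa=\infty$ these bounds hold trivially.

\medskip
\emph{Part A.} Integrating or summing \eqref{eq:split} gives $z_T=Az_S+t\xi$ at times up to and including $\tex$. If $\tex$ is finite, then
\[
1<(1-\eta)(1+B/\kappa)+\tex\lambda M\le1-\eta+B/\kappa+\tex\lambda M .
\]
Thus $\tex>\bar\tau_\kappa$.

\medskip
\emph{Part B.} The mean of the path over $[0,\bar\tau_\kappa]$ vanishes on $T$. On $S$ it equals $b-H^{-1}z_S(\bar\tau_\kappa)/\bar\tau_\kappa$, because $\dot z_S=-Hu$. By \eqref{eq:event}, \eqref{eq:apriori} and the hypothesis, its $l_\infty$ distance from $\beta_S^*$ is less than $\beta^*_{\min}$.

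\medskip
\emph{Part C.} The case $\kappa=\infty$ follows from Theorem \ref{thm:main}, so let $\kappa<\infty$. Put $m=\beta^*_{\min}/2$. As before, $\sign(b)=\sign(\beta_S^*)$ and $|b_i|\ge m$. Also $m\le B<\kappa$.

In the ball $\|w\|_2<m/\kappa$ we have $|u_i|\le\kappa|w_i|<m$. So there $\sign(\beta_S)=\sign(b)$, which gives $u=\kappa w$ and $\D w=-\kappa Hw$. This linear equation does not increase $\|w\|_2$, because $H\ge0$ and $\kappa h\|H\|<2$. A path that enters the ball therefore stays in it, with the correct signs, through $\bar\tau_\kappa$.

Suppose instead that $\|w\|_2\ge m/\kappa$ at all times up to $\bar\tau_\kappa$. We claim that for each $i$,
\begin{equation}\label{eq:slope}
|u_i|\ge m|w_i|\max\Bigl\{\frac1{\|w\|_2},\frac13\Bigr\}.
\end{equation}
If $\rho_i=\sign(b_i)$, then $u_i=\kappa w_i$, and $\kappa$ is at least both $m/\|w\|_2$ and $m/3$. Otherwise $\beta_ib_i\le0$, so $|u_i|\ge m\ge m|w_i|/\|w\|_2$, and also $|w_i|\le2+|u_i|/\kappa\le3|u_i|/m$. This proves \eqref{eq:slope}.

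Since $u_iw_i\ge0$ and $\|w\|_2\ge r$, multiplying \eqref{eq:slope} by $|w_i|$ and summing gives
\[
\ip uw\ge mr\max\{1,r/3\}\ge mr(1+r)/4 .
\]
In continuous and in discrete time, $2r\,\D r\le\D(r^2)$. As $r>0$, Lemma \ref{lem:dissipation} yields the linear inequality
\[
\D(1+r)\le-\frac{\tilde\gamma m}{4}\,(1+r).
\]
Apply it from $0$ to $\bar\tau_\kappa^+$. Condition \eqref{eq:signal2} says that $\tilde\gamma m\bar\tau_\kappa/4\ge1+\frac12\log s$, so by \eqref{eq:apriori},
\[
1\le(1+r_0)\exp(-\tilde\gamma m\bar\tau_\kappa/4)\le\frac{5\sqrt s/2}{e\sqrt s}<1 .
\]
This contradiction shows that the path enters the ball by $\bar\tau_\kappa$.

\medskip
\emph{Part D.} We use the dual objective gap $\Psi$, which has the properties
\begin{equation}\label{eq:psi}
0\le\Psi\le\ip uw,\qquad \D\Psi\le-(\tilde\gamma/\gamma)\,q ,
\end{equation}
the first at all times and the second before $\tex$.

For finite $\kappa$, let $\Psi=f(z_S)-f(z^\circ)$ with $f(x)=\frac\kappa2\|\shrink(x)\|_2^2-\ip bx$. The function $f$ is convex. Its gradient is $\kappa$-Lipschitz, equals $u$ at $z_S$, and vanishes at $z^\circ$. Convexity gives the first property. The Lipschitz bound gives $\D\Psi\le-q+\frac{\kappa h}{2}\|Hu\|_2^2$, and $\|Hu\|_2^2\le\|H\|q$ then gives the second.

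For $\kappa=\infty$, let $\Psi=-\ip bw\ge0$. Then $\ip uw-\Psi=\|\beta_S\|_1-\ip{\beta_S}{\sign(b)}\ge0$. If $\beta_i\neq0$ at some time, right continuity makes $\rho_i$ constant just after that time. Hence $\ip{\beta_S}{\dot w}=0$ and $\dot\Psi=\ip u{\dot w}=-q$.

Now fix $0<t\le\bar\tau_\kappa$. Since $q$ is nonincreasing, \eqref{eq:psi} gives at each time $v\le t$
\[
\ip{u_v}{w_v}\ge\Psi_v-\Psi_{t^+}\ge(\tilde\gamma/\gamma)\,q_t\,(t^+-v)\ge\tilde\gamma\|u_t\|_2^2\,(t^+-v).
\]
Insert this in Lemma \ref{lem:dissipation} and integrate or sum from $0$ to $t^+$. A left Riemann sum of a decreasing function is at least its integral, so in both cases
\[
r_0^2\ge2\tilde\gamma^2\|u_t\|_2^2\int_0^{t^+}(t^+-v)\,dv\ge\tilde\gamma^2t^2\|u_t\|_2^2 .
\]
The result follows from part A, \eqref{eq:apriori} and $\|b-\beta_S^*\|_2\le\lambda\sqrt{s/\gamma}$.
\end{proof}

\subsection{Two examples}\label{sec:examples}

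Neither example is used in the proofs above.

\paragraph{The logarithm in Lemma \ref{lem:arrival}.}
Split $s=(4^L-1)/3$ coordinates into blocks $I_1,\dots,I_L$ with $|I_j|=4^{L-j}$. Let $\mathbf 1_j$ be the indicator vector of $I_j$ and $v_j=\mathbf 1_j/\|\mathbf 1_j\|_2$. Take $b=(1,\dots,1)$ and
\[
H^{-1}=I+\sum_{i\ne j}2^{-|i-j|}v_iv_j^T .
\]
On the span of the $v_j$ this is the Toeplitz matrix with symbol $3/(5-4\cos\theta)$, and on the orthogonal complement it is the identity. The spectrum of $H$ therefore lies in $[1/3,3]$.

The vector $H^{-1}\mathbf 1_j$ equals $\min\{1,4^{i-j}\}$ on $I_i$. So $b-H^{-1}\mathbf 1_j$ is positive on $I_1,\dots,I_{j-1}$ and zero elsewhere. Consequently
\[
\dot\rho_t=\mathbf 1_j,\qquad\beta_t=b-H^{-1}\mathbf 1_j\qquad(j-1\le t<j,\ 1\le j\le L)
\]
solves the inclusion of Lemma \ref{lem:arrival}. The last coordinate stays zero until $t=L=\log_4(3s+1)$, although $m=1$ and $\gamma=1/3$.

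\paragraph{The denominator in $B$.}
Take
\[
\beta^*=(4,2,0),\qquad H=\begin{pmatrix}1&1/2\\1/2&1\end{pmatrix},\qquad X_3=0.99X_1,\qquad\eta=0.01,\qquad\kappa=450,
\]
and let $n\to\infty$ with $\sigma$ fixed. With the denominator $n\sqrt\gamma$ in \eqref{eq:B}, we would have $B\to4<\kappa\eta$ and $\bar\tau_\kappa\to\infty$.

On the other hand, $X_S^*y\to(5,4)$ in probability. In the limiting flow \eqref{eq:lbiss}, the first variable enters at $t=1/5$. While it is alone, $\beta_1=5(1-e^{-450(t-1/5)})$ and $0\le z_2\le4t$. So $z_3=0.99(1+\beta_1/450)$ crosses $1$ before $t=1/4$, ahead of $z_2$. The flow depends continuously on $X^*y$, so a false positive occurs before $t=1/4$ with probability tending to one.

\begin{thebibliography}{99}

\bibitem{AMRV23} V.~Apidopoulos, C.~Molinari, L.~Rosasco and S.~Villa, \emph{Regularization properties of dual subgradient flow}, arXiv:2305.06682 (2023).

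\bibitem{Bre73} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{BB20} L.~Bungert and M.~Burger, \emph{Asymptotic profiles of nonlinear homogeneous evolution equations of gradient flow type}, J. Evol. Equ. \textbf{20} (2020); arXiv:1906.09856.

\bibitem{BGOX06} M.~Burger, G.~Gilboa, S.~Osher and J.~Xu, \emph{Nonlinear inverse scale space methods}, Commun. Math. Sci. \textbf{4} (2006), 179--212.

\bibitem{BMBO13} M.~Burger, M.~M\"oller, M.~Benning and S.~Osher, \emph{An adaptive inverse scale space method for compressed sensing}, Math. Comp. \textbf{82} (2013), 269--299.

\bibitem{BRH07} M.~Burger, E.~Resmerita and L.~He, \emph{Error estimation for Bregman iterations and inverse scale space methods in image restoration}, Computing \textbf{81} (2007), 109--135.

\bibitem{DBF26} A.~Decl\`eves, E.~Boursier and N.~Flammarion, \emph{Statistical benefits of fine-tuning from pretrained initialization in diagonal linear networks}, arXiv:2609.34756 (2026).

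\bibitem{GMVL25} J.~Gao, C.~Molinari, S.~Villa and J.~Liang, \emph{Model consistency of the iterative regularization of dual ascent for low-complexity regularization}, arXiv:2504.11254 (2025).

\bibitem{HSXY20} C.~Huang, X.~Sun, J.~Xiong and Y.~Yao, \emph{Boosting with structural sparsity: a differential inclusion approach}, Appl. Comput. Harmon. Anal. \textbf{48} (2020); arXiv:1704.04833.

\bibitem{HY18} C.~Huang and Y.~Yao, \emph{A unified dynamic approach to sparse model selection}, AISTATS 2018; arXiv:1810.03608.

\bibitem{LY13} M.-J.~Lai and W.~Yin, \emph{Augmented $\ell_1$ and nuclear-norm models with a globally linearly convergent algorithm}, SIAM J. Imaging Sci. \textbf{6} (2013), 1059--1091; arXiv:1201.4615.

\bibitem{ORXYY} S.~Osher, F.~Ruan, J.~Xiong, Y.~Yao and W.~Yin, \emph{Sparse recovery via differential inclusions}, Appl. Comput. Harmon. Anal. \textbf{41} (2016), 436--469; arXiv:1406.7728.

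\bibitem{Wai09} M.~J.~Wainwright, \emph{Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso)}, IEEE Trans. Inform. Theory \textbf{55} (2009), 2183--2202.

\bibitem{Yin10} W.~Yin, \emph{Analysis and generalizations of the linearized Bregman method}, SIAM J. Imaging Sci. \textbf{3} (2010), 856--877.

\bibitem{YOGD08} W.~Yin, S.~Osher, D.~Goldfarb and J.~Darbon, \emph{Bregman iterative algorithms for $\ell_1$-minimization with applications to compressed sensing}, SIAM J. Imaging Sci. \textbf{1} (2008), 143--168.

\bibitem{ZY06} P.~Zhao and B.~Yu, \emph{On model selection consistency of Lasso}, J. Mach. Learn. Res. \textbf{7} (2006), 2541--2563.

\end{thebibliography}

\end{document}
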